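\documentclass[12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{frontmatter}

\title{Maximal relative projection constants beyond equiangular tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K\"onig--Lewis--Lin bound $\delta_{m,N}$ on the relative projection constant of an $m$-dimensional subspace of an $N$-dimensional normed space is attained in $\ell_\infty^N$ only if an equiangular tight frame exists. We show that other superspaces attain it without such a frame, and we characterize equality by weighted sign matrices of rank $N$.

For $m=\lceil N/2\rceil$ the bound is attained for every $N$ in the complex case, and for every $N\equiv2,3\pmod4$ in the real case. It is also attained for parameters coming from any Steiner system $S(2,k,v)$, and for families with any rational limit of $m/N$ in $(0,1)$. Consequently, $\ell_\infty^N$ is in general not the worst $N$-dimensional real superspace. Moreover, the largest relative projection constant in dimension $N$ lies between $\frac12(1+\sqrt{N-3})$ and $\frac12(1+\sqrt N)$, and it equals the latter exactly when $N$ is a square.
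\end{abstract}

\begin{keyword}
maximal relative projection constant \sep equiangular tight frames \sep sign matrices \sep tournaments \sep Steiner systems
\MSC 41A65 \sep 41A44 \sep 46B20 \sep 42C15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let us first fix the terminology. Throughout, $\K$ stands for $\R$ or $\C$, and $Y$ is a subspace of a finite-dimensional normed space $X$ over $\K$. A \textit{projection} onto $Y$ is a linear map $P\colon X\to Y$ that fixes every vector of $Y$. The least norm of such a map is the \textit{relative projection constant} $\lambda(Y,X)$. The basic extremal problem is to find its largest value for given dimensions,
\begin{equation*}
\Lambda_\K(m,N):=\sup\{\lambda(Y,X):\ Y\subset X,\ \dim Y=m,\ \dim X=N\}.
\end{equation*}
It goes back to Bohnenblust \cite{Bo}, who proved that $\Lambda_\R(N-1,N)=2-2/N$. Soon afterwards Sobczyk \cite{So} showed that relative projection constants in $\ell_\infty^N$ are at most $\frac12(1+\sqrt N)$, and that this is sharp up to an additive constant when $N$ is a power of two.

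Later work has concentrated on the single superspace $\ell_\infty^N$, that is, on
\begin{equation*}
\lambda_\K(m,N):=\sup\{\lambda(Y,\ell_\infty^N(\K)):\ \dim Y=m\}\le\Lambda_\K(m,N).
\end{equation*}
There is a good reason for this choice. Both quantities tend to the maximal absolute projection constant $\lambda_\K(m)$ as $N\to\infty$, and $\lambda_\K(m,N)$ is given by an optimization problem over tight frames \cite{CLe,FS}. Recall that an \textit{equiangular tight frame} ETF$(m,N)$ consists of $N$ unit vectors in $\K^m$ whose Gram matrix is a multiple of an orthogonal projection of rank $m$ and has off-diagonal entries of a common modulus. This modulus is then $\sqrt{(N-m)/(m(N-1))}$.

\begin{thm}[\cite{KLL}; see also {\cite[Theorem 5]{FS}}]\label{KLL}
For $1<m<N$,
$$
\lambda_\K(m,N)\le\delta_{m,N}:=\frac{m+\sqrt{m(N-m)(N-1)}}{N},
$$
and equality holds if and only if there is an ETF$(m,N)$ in $\K^m$.
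\end{thm}

The same upper bound holds for $\Lambda_\K(m,N)$; we include a proof below. Real ETFs, however, obey severe arithmetic restrictions. For instance, a real ETF$(m,2m)$ requires $2m-1$ to be a sum of two squares \cite{vLS}, and a real ETF$(m,2m-1)$ never exists for $m\ge3$. Complex ETFs with $N=2m$ are conjectured to exist for all $m$; see \cite{FI,Gl}.

Few exact values of $\lambda_\K(m,N)$ are known apart from Theorem \ref{KLL}. The values $\lambda_\R(3,5)$ and $\lambda_\R(4,6)$ were found in \cite{CLe,B}. If $\K^m$ has an ETF with the maximal number $M$ of vectors, Der\k{e}gowska and Lewandowska determined $\lambda_\K(m)$ in \cite{DL1}, and they proved in \cite{DL2} that
$$
\lambda_\K(kM-m,kM)=\lambda_\K(m)-\frac{2m}{kM}+1\qquad(k\ge1).
$$
These two formulas again depend on an ETF, and in the real case they are known to apply only to $m=2,3,7,23$.

In this paper, we return to arbitrary superspaces and show that there the arithmetic restrictions on frames no longer govern the problem. We prove that
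\begin{equation}\label{mid}
\Lambda_\K(m,2m)=\frac{1+\sqrt{2m-1}}2,\qquad
\Lambda_\K(m,2m-1)=\frac{m+(m-1)\sqrt{2m}}{2m-1}.
\end{equation}
In the complex case both formulas hold for every $m\ge2$. In the real case the first holds for all odd $m$ and the second for all even $m$. We also prove that every Steiner system $S(2,k,v)$ with $b$ blocks, $r$ of them through each point, gives
\begin{equation}\label{ste}
\Lambda_\K(b,\,vr-v+1)=\frac vk .
\end{equation}
Finally, we obtain exact values along families in which $m/N$ tends to any prescribed rational number in $(0,1)$. For almost all of these parameters no real ETF exists, so that
$$
\lambda_\R(m,N)<\Lambda_\R(m,N)=\delta_{m,N}.
$$
The smallest such pair that we obtain is $(4,7)$, where $\Lambda_\R(4,7)=(4+6\sqrt2)/7$. As far as we know, the strict inequality has not been noticed before. The formulas also determine Sobczyk's extremal constant for arbitrary normed spaces, with an error $O(N^{-1/2})$ in every dimension.

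The main tool is a criterion for equality in terms of a weighted sign matrix whose \textit{rank} is $N$. An ETF is the case in which its \textit{order} is also $N$. Allowing a larger order lets us assemble the matrix from small pieces, which independent signs make mutually orthogonal.

The proof of the criterion follows the trace duality and eigenvalue argument of \cite{KLL}. The assembling step is modelled on Steiner and Tremain frames \cite{GS,FMT,FJMP}, where Hadamard matrices take the place of our independent signs. Complex ETFs with the parameters in \eqref{mid} are known to arise from doubly regular tournaments \cite{Re}, whereas we need only regularity. A related problem of prescribed rank, for singular values of graphs, was recently solved by Lu \cite{Lu}.

Our results fall short of a full solution. They give no new value of $\lambda_\R(m)$ or $\lambda_\R(m,N)$, and they leave $\Lambda_\R(m,N)$ open for most pairs, including the remaining parities in \eqref{mid}.

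\section{Weighted sign matrices with two eigenvalues}

We start with the notation used below. Fix $1<m<N$ and put $n:=N-m$. The function
\begin{equation}\label{phi}
\varphi(t):=\frac{t^2}{m}+\frac{(t-1)^2}{n}
\end{equation}
is strictly increasing on $[1,\infty)$, and $\varphi(1)<1$. Solving the quadratic equation shows that $\delta_{m,N}$ is the unique $t>1$ with $\varphi(t)=1$.

A \textit{sign matrix} is a self-adjoint matrix over $\K$ whose entries have modulus one and whose diagonal entries equal $1$. A \textit{weight} on a finite set $\Omega$ is a vector $p\in(0,\infty)^\Omega$ with $\sum_xp_x=1$. We write $D:={\rm diag}(p)$. For a self-adjoint matrix $A$ indexed by $\Omega$, the matrix $AD$ is similar to $D^{1/2}AD^{1/2}$, so it is diagonalizable with real eigenvalues. The multiset of its nonzero eigenvalues will be called the \textit{weighted spectrum} of $A$.

The first lemma is the standard dual description of $\lambda(Y,X)$.

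\begin{lemma}\label{dual}
There are unit vectors $x_1,\dots,x_M\in X$, unit functionals $f_1,\dots,f_M\in X^*$ and a weight $p$ such that $T:=\sum_jp_jf_j(\cdot)x_j$ satisfies
$$
T(Y)\subset Y\qquad\text{and}\qquad\tr(T|_Y)=\lambda(Y,X).
$$
\end{lemma}
\noindent{\sc Proof.}
Fix a projection $P_0$ onto $Y$, and let $\mathcal Z$ be the space of operators from $X$ into $Y$ that vanish on $Y$. Then $\lambda(Y,X)={\rm dist}(P_0,\mathcal Z)$. By the Hahn--Banach theorem, some functional of norm one on the space of operators on $X$ vanishes on $\mathcal Z$ and equals $\lambda(Y,X)$ at $P_0$. The dual unit ball is the convex hull of the functionals $Z\mapsto f(Zx)$ with $\|f\|=\|x\|=1$. Hence our functional is $Z\mapsto\tr(TZ)$, with $T$ of the stated form.

Testing it on $Z=g(\cdot)y$, where $y\in Y$ and $g|_Y=0$, gives $g(Ty)=0$. Thus $T(Y)\subset Y$. The operator $TP_0$ therefore maps $X$ into $Y$ and agrees with $T$ on $Y$, so $\tr(TP_0)=\tr(T|_Y)$.

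\begin{thm}\label{crit}
For $1<m<N$ we have $\Lambda_\K(m,N)\le\delta_{m,N}$. Moreover, the following are equivalent:
\begin{enumerate}[i)]
\item There is a pair $Y\subset X$ over $\K$ with $\dim Y=m$, $\dim X=N$ and $\lambda(Y,X)=\delta_{m,N}$.
\item There are a sign matrix $S$ of some order, a weight $p$ and numbers $\alpha,\beta>0$ such that the weighted spectrum of $S$ consists of $m$ copies of $\alpha$ and $N-m$ copies of $-\beta$.
\end{enumerate}
In this case
\begin{equation}\label{traces}
m\alpha-n\beta=1,\qquad m\alpha^2+n\beta^2=1,\qquad\delta_{m,N}=m\alpha .
\end{equation}
\end{thm}
\noindent{\sc Proof.}
Let $Y\subset X$ have dimensions $m$ and $N$, and put $\lambda:=\lambda(Y,X)\ge1$. Take $T$ from Lemma \ref{dual}, and let $S:=(f_i(x_j))_{i,j}$. Define
$$
Vx:=(\sqrt{p_i}\,f_i(x))_i,\qquad Uc:=\sum_j\sqrt{p_j}\,c_jx_j .
$$
Then $T=UV$ and $VU=D^{1/2}SD^{1/2}$, so these two operators have the same nonzero eigenvalues. List the complex eigenvalues of $T$ as $\mu_1,\dots,\mu_N$, with those of $T|_Y$ first. Schur's inequality and the formula for the trace give
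\begin{equation}\label{schur}
\sum_{k=1}^N|\mu_k|^2\le\sum_{i,j}p_ip_j|S_{ij}|^2\le1,\qquad
{\rm Re}\sum_{k=1}^N\mu_k={\rm Re}\sum_jp_jS_{jj}\le1 .
\end{equation}
Since $\sum_{k\le m}\mu_k=\lambda$, we get ${\rm Re}\sum_{k>m}\mu_k\le1-\lambda\le0$. Applying the Cauchy--Schwarz inequality to each of the two groups of eigenvalues yields
$$
\varphi(\lambda)\le\sum_{k=1}^N|\mu_k|^2\le1 .
$$
Hence $\lambda\le\delta_{m,N}$.

Suppose that $\lambda=\delta_{m,N}$. Then all the inequalities above are equalities. It follows that $\mu_k=\lambda/m$ for $k\le m$ and $\mu_k=-(\lambda-1)/n$ for $k>m$. From \eqref{schur} we obtain $|S_{ij}|=1$ and $S_{jj}=1$. Equality in Schur's inequality means that $D^{1/2}SD^{1/2}$ is normal. Its spectrum is real, so it is self-adjoint, and so is $S$. This proves ii).

Conversely, assume ii), with $S$ of order $M$. We have
$$
\tr(SD)=\sum_jp_j=1,\qquad\tr\big((SD)^2\big)=\sum_{i,j}p_ip_j=1,
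$$
which are the first two identities in \eqref{traces}. They show that $m\alpha>1$ and $\varphi(m\alpha)=1$, so $m\alpha=\delta_{m,N}$.

Let $X\subset\ell_\infty^M(\K)$ be the span of the columns $s_1,\dots,s_M$ of $S$. It is the range of $SD$ and has dimension $N$. Let $Y\subset X$ be the eigenspace of $SD$ for $\alpha$, and put $T:=SD|_X$. Thus $Tx=\sum_jp_jx_js_j$, where now $x_j$ is the $j$-th coordinate of $x$. If $P\colon X\to Y$ is any projection, then $PT$ maps $X$ into $Y$ and acts on $Y$ as multiplication by $\alpha$. Since $s_j\in X$ and $\|s_j\|_\infty=1$,
$$
m\alpha=\tr(PT)=\sum_jp_j(Ps_j)_j\le\|P\| .
$$
Therefore $\lambda(Y,X)\ge\delta_{m,N}$, which proves i).\\

We next show how to assemble a sign matrix from simpler pieces.

\begin{lemma}\label{glue}
Let $p$ be a weight on $\Omega$, and let $A_1,\dots,A_L$ be self-adjoint matrices indexed by $\Omega$. Assume that for all $x,y\in\Omega$ and all $\varepsilon\in\{-1,1\}^L$,
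\begin{equation}\label{tile}
\Big|\sum_{l=1}^L\varepsilon_lA_l(x,y)\Big|=1
\qquad\text{and}\qquad\sum_{l=1}^LA_l(x,x)=1 .
\end{equation}
Then there are a sign matrix and a weight whose weighted spectrum is the union, with multiplicities, of the weighted spectra of $A_1,\dots,A_L$.
\end{lemma}
\noindent{\sc Proof.}
Give the point $(x,\varepsilon)$ of $\Omega\times\{-1,1\}^L$ the weight $2^{-L}p_x$, let $\widetilde D$ be the corresponding diagonal matrix, and put
$$
S\big((x,\varepsilon),(y,\eta)\big):=\sum_{l=1}^L\varepsilon_l\eta_lA_l(x,y).
$$
By \eqref{tile}, $S$ is a sign matrix. Every function on $\Omega\times\{-1,1\}^L$ is uniquely a sum of functions $f_I(y)\prod_{l\in I}\eta_l$, where $I\subset[1:L]$. By the orthogonality of characters, $S\widetilde D$ annihilates the terms with $|I|\ne1$ and maps $f(y)\eta_l$ to $(A_lDf)(x)\varepsilon_l$. Hence $S\widetilde D$ is similar to $A_1D\oplus\dots\oplus A_LD\oplus0$.\\

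Condition \eqref{tile} holds, in particular, if the $A_l$ have entries in $\{0,\pm1\}$, have nonnegative diagonals, and their supports partition $\Omega\times\Omega$. Combining the lemma with Theorem \ref{crit} gives the form in which we shall use both.

\begin{cor}\label{use}
Let $A_1,\dots,A_L$ satisfy \eqref{tile}. If their weighted spectra together consist of $m\ge2$ copies of some $\alpha>0$ and $n\ge1$ copies of some $-\beta<0$, then
$$
\Lambda_\K(m,m+n)=\delta_{m,m+n}=m\alpha,
$$
and the supremum is attained. If the $A_l$ are real, this holds over both fields.
\end{cor}

\section{Application to maximal relative projection constants}

We are now ready to compute the constants announced in the introduction. To compare them with $\lambda_\R(m,N)$, we first record classical necessary conditions for real ETFs (cf.\ \cite{LS}).

\begin{lemma}\label{noetf}
Let $1<m<N$ and $n=N-m$, and let $\alpha,\beta>0$ be given by \eqref{traces}. If a real ETF$(m,N)$ exists, then
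$$
N\alpha-1=\sqrt{\frac{n(N-1)}m}\qquad\text{and}\qquad N\beta+1=\sqrt{\frac{m(N-1)}n}
$$
are algebraic integers, and $N\alpha-1$ is not an even integer.
\end{lemma}
\noindent{\sc Proof.}
The two identities follow from $m\alpha=\delta_{m,N}$ and $n\beta=\delta_{m,N}-1$. The Gram matrix of the frame is $I+B/(N\beta+1)$, where $B$ has zero diagonal and entries $\pm1$ elsewhere. Its eigenvalues are $N/m$ and $0$. So the integer matrix $B$ has the eigenvalue $N\alpha-1$ with multiplicity $m$ and the eigenvalue $-(N\beta+1)$ with multiplicity $n$. Modulo $2$, the characteristic polynomial of $B$ equals $(t+1)^{N-1}(t-N+1)$. An even integer can therefore be at most a simple eigenvalue of $B$, while $m\ge2$.

\begin{thm}\label{middle}
Let $N\ge3$ and $m=\lceil N/2\rceil$. Then $\Lambda_\C(m,N)=\delta_{m,N}$. If $N\equiv2$ or $3\pmod4$, then also $\Lambda_\R(m,N)=\delta_{m,N}$.

Moreover, $\lambda_\R(m,N)<\Lambda_\R(m,N)$ for every $N\equiv3\pmod4$ with $N\ge7$, and for every $N\equiv2\pmod4$ such that $N-1$ is not a sum of two squares.
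\end{thm}
\noindent{\sc Proof.}
Put $n:=\lfloor N/2\rfloor$. We first choose numbers $c_{ij}$ for distinct $i,j\in[1:n]$. In the real case $n$ is odd, and we use the cyclic regular tournament: $c_{ij}:=1$ if $j-i$ is congruent modulo $n$ to one of $1,\dots,(n-1)/2$, and $c_{ij}:=0$ otherwise. In the complex case we put
$$
c_{ij}:=\frac1{\sqrt2}\quad(j>i),\qquad c_{ij}:=\frac{\rm i}{\sqrt2}\quad(j<i).
$$
In both cases,
\begin{equation}\label{tour}
|c_{ij}\pm\overline{c_{ji}}|=1\quad(i\ne j),\qquad
\sum_{j\in[1:n]\setminus\{i\}}|c_{ij}|^2=\frac{n-1}2 .
\end{equation}

Let $\Omega:=[1:n]$ if $N$ is even. If $N$ is odd, let $\Omega:=[0:n]$ and put $c_{i0}:=1$ for $i\in[1:n]$. For $i\in[1:n]$ define $A_i$ by
$$
A_i(i,i):=1,\qquad A_i(i,j):=c_{ij},\qquad A_i(j,i):=\overline{c_{ij}}\qquad(j\in\Omega\setminus\{i\}),
$$
with all other entries zero. If $N$ is odd, we add the matrix $A_0$ whose only nonzero entry is $A_0(0,0)=1$. By the first part of \eqref{tour}, these matrices satisfy \eqref{tile}.

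Give each point of $[1:n]$ the weight $s$, and put $q:=1-ns$. For even $N$ we have $s=1/n$ and $q=0$. For odd $N$ the point $0$ has weight $q$, and $s\in(0,1/n)$ is still to be chosen. For $i\in[1:n]$,
$$
D^{1/2}A_iD^{1/2}=s\,e_ie_i^*+e_iw_i^*+w_ie_i^*,
\qquad w_i\perp e_i,\qquad\|w_i\|^2=s\Big(q+\frac{n-1}2s\Big)>0 .
$$
Thus the weighted spectrum of $A_i$ consists of the two roots of
\begin{equation}\label{quad}
t^2-st-s\Big(q+\frac{n-1}2s\Big)=0 .
\end{equation}
These roots, $\alpha(s)>0>-\beta(s)$, do not depend on $i$.

If $N$ is even, Corollary \ref{use} applies at once, with $n$ copies of each root. If $N$ is odd, $A_0$ contributes the single eigenvalue $q$. The continuous function $\alpha(s)-(1-ns)$ tends to $-1$ as $s\to0$ and to a positive limit as $s\to1/n$. Hence we can choose $s$ with $\alpha(s)=q$. Corollary \ref{use} then applies with $n+1$ positive and $n$ negative eigenvalues.

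By Theorem \ref{KLL}, it remains to exclude real ETFs. If $N=2m-1$ and $m\ge3$, then
$$
(N\alpha-1)^2=2m-4+\frac2m
$$
is not an integer, and Lemma \ref{noetf} applies. If $N=2m$, the matrix $B$ in the proof of that lemma is a symmetric conference matrix. Such a matrix exists only if $N-1$ is a sum of two squares \cite{vLS}.\\

Sums of two squares have density zero, so the strict inequality holds for almost all $N\equiv2,3\pmod4$. The extremal spaces are simple to describe. For odd $m$, the proofs above give $X=\R^m\oplus\R^m$ with
$$
\|(x,y)\|=\max_{j\in\mathbb Z_m}\big(|x_j|+|y_{j-1}|+\dots+|y_{j-(m-1)/2}|\big),
$$
and $Y=\{(\delta_{m,2m}\,y,\,y):y\in\R^m\}$. In particular, $X$ has a $1$-unconditional basis.

We turn to unbalanced dimensions. A \textit{Steiner system} $S(2,k,v)$, where $v>k\ge2$, is a family of $k$-element subsets (blocks) of a $v$-element set such that any two points lie in exactly one block. Each point lies in $r=(v-1)/(k-1)$ blocks, and there are $b=vr/k$ blocks in total.

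\begin{thm}\label{steiner}
If an $S(2,k,v)$ exists and $N:=vr-v+1$, then
$$
\Lambda_\K(b,N)=\delta_{b,N}=\frac vk .
$$
If $k\ge3$, or if $k=2$ and $v$ is even, then $\lambda_\R(b,N)<\Lambda_\R(b,N)$.
\end{thm}
\noindent{\sc Proof.}
Delete one point, and give the set $\Omega$ of the remaining $v-1$ points the uniform weight. To each of the $r$ blocks through the deleted point assign the all-ones matrix on its other $k-1$ points. To each of the other $b-r$ blocks assign the matrix on its $k$ points with zeros on the diagonal and ones elsewhere. Extend all these matrices by zeros. Their supports partition $\Omega\times\Omega$, so \eqref{tile} holds.

Put $\alpha:=(k-1)/(v-1)=1/r$ and $\beta:=1/(v-1)$. A matrix of the first kind has weighted spectrum $\{\alpha\}$. A matrix of the second kind has $\alpha$ once and $-\beta$ with multiplicity $k-1$. In total, $\alpha$ occurs $b$ times, and the number of nonzero eigenvalues is
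$$
b+(k-1)(b-r)=kb-(k-1)r=N .
$$
Corollary \ref{use} gives the value $b\alpha=v/k$.

Since $N=(v-1)(r-1)+r$, we have $N\beta+1=r+1/(k-1)$, which is not an integer for $k\ge3$. For $k=2$ we have $N\alpha-1=v-2$, which is even when $v$ is. The strict inequality follows from Lemma \ref{noetf} and Theorem \ref{KLL}.\\

For example, the Fano plane gives $\Lambda_\R(7,15)=7/3$. By Wilson's theorem \cite{Wi}, Theorem \ref{steiner} provides infinitely many pairs for each $k$. Projective planes give pairs with $N$ of order $b^{3/2}$.

For $k=2$, the space $X$ is the space of square matrices of order $v-1$ with the maximal row sum norm, and $Y$ consists of the symmetric matrices. In this special case the value $v/2$ also follows from the usual averaging argument.

To reach other ratios $m/N$, we replace the blocks by signed graphs with a prescribed ratio of eigenvalues.

\begin{lemma}\label{piece}
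For all positive integers $a,b$ there are a positive integer $c$ and a symmetric matrix $A$ with zero diagonal and entries in $\{0,\pm1\}$ whose distinct nonzero eigenvalues are $ca$ and $-cb$.
\end{lemma}
\noindent{\sc Proof.}
For $x=(i,j,\sigma)$ and $y=(i',j',\sigma')$ in $[1:b]\times[1:a]\times\{-1,1\}$, put
$$
K(x,y):={\bf 1}_{i=i'}-\sigma\sigma'\,{\bf 1}_{j=j'} .
$$
Then $K=W^\top JW$, where $W$ has the columns $(e_i,\sigma e_j)\in\R^b\oplus\R^a$ and $J=I_b\oplus(-I_a)$. The nonzero eigenvalues of $K$ are those of
$$
JWW^\top=2aI_b\oplus(-2bI_a).
$$
The diagonal of $K$ is zero. We have $K(x,y)=2$ if $x$ and $y$ differ only in the last coordinate, and all other entries lie in $\{0,\pm1\}$.

Let $E$ be the set of unordered pairs $\{x,y\}$ with $|K(x,y)|=1$. Every $x$ belongs to exactly $d:=2(a+b-2)$ of them. Put $F_x:=\bigotimes_{e\in E}F_{x,e}$, where
$$
F_{x,e}:=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\quad\text{if }x\in e,\qquad
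F_{x,e}:=I_2\quad\text{otherwise}.
$$
An empty tensor product is $1$. Then $F_x^\top F_x=2^dI$. For $x\ne y$, the only tensor factor that can be different from $I_2$ in both $F_x$ and $F_y$ is the one indexed by $\{x,y\}$. Hence the entries of $F_xF_y^\top$ lie in $\{0,\pm2\}$ if $\{x,y\}\in E$, and in $\{0,\pm1\}$ otherwise.

It follows that the block matrix
$$
A:=\big(\tfrac12K(x,y)F_xF_y^\top\big)_{x,y}
$$
has zero diagonal and entries in $\{0,\pm1\}$. It equals $\frac12F(K\otimes I)F^\top$, where $F$ is block diagonal with blocks $F_x$. Since $2^{-d/2}F$ is orthogonal, the nonzero eigenvalues of $A$ are $2^da$ and $-2^db$.\\

We shall also need the following decomposition theorem.

\begin{thm}[\cite{BKLO}]\label{dec}
For every graph $G$ with at least one edge there are $\eta>0$ and $v_0$ with the following property. Let $H$ be a graph on $v\ge v_0$ vertices with minimum degree at least $(1-\eta)v$. Assume that the number of edges of $G$ divides that of $H$, and that the greatest common divisor of the degrees of $G$ divides every degree of $H$. Then the edges of $H$ can be partitioned into copies of $G$.
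\end{thm}

\begin{thm}\label{ratio}
Let $a,b$ be coprime positive integers. There is a positive integer $Q$ such that, for all sufficiently large $u\equiv1\pmod Q$, the integers
$$
m:=u+\frac{au(u-1)}{a+b},\qquad N:=u+\frac{au(u-1)}b
$$
satisfy
$$
\lambda_\R(m,N)<\Lambda_\K(m,N)=\delta_{m,N}=\frac{au+b}{a+b}.
$$
Along this family, $m/N\to b/(a+b)$.
\end{thm}
\noindent{\sc Proof.}
Take $A$ and $c$ from Lemma \ref{piece}. Let $G$ be the graph of nonzero entries of $A$, let $e$ be its number of edges, and put $Q:=2be$. Let $H$ be the complete multipartite graph with $u$ parts, each of size $g:=ca$. It is regular of degree $g(u-1)$ and has $g^2u(u-1)/2$ edges. The greatest common divisor of the degrees of $G$ divides $2e$. So for large $u\equiv1\pmod Q$, Theorem \ref{dec} partitions the edges of $H$ into copies of $G$.

Give the vertex set $\Omega$ of $H$ the uniform weight $1/(gu)$. Place the matrix $A$ on each copy of $G$ and the all-ones matrix on each part of $H$, extending them by zeros. Their supports partition $\Omega\times\Omega$. Their weighted spectra consist of the two numbers
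$$
\alpha=\frac1u,\qquad-\beta=-\frac b{au}.
$$
By \eqref{traces}, the multiplicities $m$ and $n$ of these numbers satisfy
$$
m-\frac ban=u,\qquad m+\frac{b^2}{a^2}n=u^2 .
$$
Solving this system gives the stated values of $m$ and $N=m+n$. Corollary \ref{use} yields $\Lambda_\K(m,N)=m/u=(au+b)/(a+b)$.

Finally,
$$
N\beta+1=u+\frac ba,\qquad N\alpha-1=\frac{a(u-1)}b .
$$
The second number is an even integer, because $2b$ divides $u-1$. By Lemma \ref{noetf} there is no real ETF$(m,N)$, and Theorem \ref{KLL} gives the strict inequality.\\

We conclude with Sobczyk's problem, in which the dimension of the subspace is free.

\begin{cor}
For $N\ge3$, let $\Lambda_\K^{\max}(N)$ be the supremum of $\lambda(Y,X)$ over all $N$-dimensional spaces $X$ over $\K$ and all their subspaces $Y$. Then
$$
\frac{1+\sqrt{N-3}}2\le\Lambda_\K^{\max}(N)\le\frac{1+\sqrt N}2 .
$$
The second inequality is an equality if and only if $N$ is a perfect square.
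\end{cor}
\noindent{\sc Proof.}
Subspaces of dimension $1$ or $N$ have relative projection constant $1$. For $1<m<N$, write $d:=2m-N$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{sob}
\delta_{m,N}=\frac12+\frac{d+\sqrt{N-1}\,\sqrt{N^2-d^2}}{2N}\le\frac{1+\sqrt N}2,
\end{equation}
with equality if and only if $d=\sqrt N$. By Theorem \ref{crit}, this proves the upper bound and shows that it is strict unless $N$ is a square. If $N=d^2$, Theorem \ref{steiner} with $k=2$ and $v=d+1$ gives the value $(d+1)/2$.

For the lower bound, observe that $\Lambda_\K^{\max}(N)$ is nondecreasing in $N$, since a projection defined on $X\oplus_\infty\K$ restricts to one on $X$. Choose $N'\in[N-2:N]$ with $N'\ge3$ and $N'\equiv2$ or $3\pmod4$. By Theorem \ref{middle},
$$
\Lambda_\K^{\max}(N)\ge\delta_{\lceil N'/2\rceil,N'} .
$$
Now use the identity in \eqref{sob} for $N'$, with $d=0$ or $d=1$. For $d=0$ it gives exactly $\frac12(1+\sqrt{N'-1})$. For $d=1$ it gives at least this value, because $\sqrt{N'^2-1}\ge N'-1/N'$ and $\sqrt{N'-1}\le N'$. Since $N'-1\ge N-3$, the proof is complete.

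\end{document}
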